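\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Fate of the mobility edge in disordered spin chains with strong long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact diagonalization of short random-field spin chains with $1/r^{\alpha}$ Ising interactions shows a D-shaped mobility edge between an ergodic and a many-body localized phase.
Here, we treat the thermodynamic limit of this model rigorously for $0<\alpha\le1$, at any fixed disorder strength.
We prove that typical eigenstates are locally at infinite temperature at every energy, and that the long-time spin memory of the least polarized region does not depend on energy.
Hence, no disorder strength supports a thermal phase at one energy and a localized phase at another.
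For $\alpha<1$ we find a different edge, which is independent of the disorder and is obtained in closed form.
Below it, every eigenstate is confined to one of two wells in Fock space, and product states never escape from their well.
In addition, we prove for every $\alpha$ a hierarchy among entanglement entropy, diagonal entropy and the cut-averaged Schmidt gap.
\end{abstract}

\maketitle

\section{Introduction}

Strong disorder can keep an isolated interacting system away from equilibrium, an effect known as many-body localization (MBL)~\cite{Abanin,Sierant}.
In simulations~\cite{Luitz} and experiments~\cite{Guo}, the disorder needed for localization depends on energy and traces a D-shaped mobility edge.
Whether this edge survives in large systems is disputed.
De Roeck, Huveneers, M\"uller and Schiulaz argued that it does not, because rare hot bubbles become mobile~\cite{Bubbles}, but their argument is not a proof.
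Rigorous work establishes MBL across the whole spectrum under an assumption on level attraction~\cite{Imbrie,DHH}, or in fixed energy intervals above the ground state~\cite{EK}.
Yin, Nandkishore and Lucas proved eigenstate localization below a finite energy density in a geometrically nonlocal model built from error-correcting codes~\cite{YNL}.
\\

Power-law interactions have been studied by resonance counting, mean-field theory and numerics~\cite{Yao,RoyLogan,NagGarg,Shen}.
Yousefjani and Bayat computed the energy-resolved phase diagram of a chain with short-range tunneling and $1/r^\alpha$ Ising interactions for up to $15$ spins~\cite{YB}.
They found a D-shaped edge down to $\alpha=1/2$, and an ordering of the transition points given by different quantities.
For $\alpha\le1$, however, the energy is superextensive~\cite{Cannas}.
Maksymov \textit{et al.} observed, in a transverse-field chain, that the middle of the band is then an ordered regime with macroscopic barriers and suppressed delocalization~\cite{Maksymov}.
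Classical long-range magnets have a threshold below which the energy shell is disconnected~\cite{TNT}, and Kac-normalized quantum magnets show violations of eigenstate thermalization~\cite{Caleca}.
Three questions remain for the chain of Ref.~\cite{YB}:
(i) whether the D-shaped edge persists in the thermodynamic limit;
(ii) whether any sharp edge in energy exists in that limit; and
(iii) whether the ordering of the quantities is only a feature of small systems.
\\

In this paper, we answer the first question for $0<\alpha\le1$, the second for $0<\alpha<1$, and the third for three of the quantities at any $\alpha$.
As the main result, we prove that typical eigenstates at every energy are locally at infinite temperature, with a slowly varying magnetization (Theorem~\ref{th:local}).
This rules out a mobility edge between a thermal and a localized phase (Theorem~\ref{th:noedge}).
Unlike the bubble argument, the proof makes no assumption about thermalization.
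We then show that, for $\alpha<1$, all eigenstates are confined in Fock space below the rescaled energy
\begin{equation}\label{eq:ec}
\varepsilon_c(\alpha)=\frac{4^{\alpha-1}\,(3^{2-\alpha}-1)-2}{2^{\alpha}-1},
\end{equation}
whatever the disorder strength (Theorem~\ref{th:wells}).
Finally, we derive the hierarchy from conservation of magnetization (Theorem~\ref{th:hier}).

\section{Model}

The Hamiltonian of Ref.~\cite{YB} describes an open chain of $N$ spins,
\begin{align}\label{eq:H}
H=&-\sum_{i=1}^{N-1}(S^x_iS^x_{i+1}+S^y_iS^y_{i+1})\nonumber\\
&-\sum_{i\ne j}\frac{S^z_iS^z_j}{|i-j|^{\alpha}}+\sum_{i=1}^N h_iS^z_i ,
\end{align}
with independent fields $h_i$ uniform in $[-W,W]$ and $W>0$.
We take $N$ to be a multiple of $4$ and consider states with $S^z_{tot}=0$.
Except in Sec.~\ref{sec:hier}, $0<\alpha\le1$.
Positive constants $c,C$ may change from line to line and never depend on $N$ or on the realization of the fields.

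Let $Z_i=2S^z_i$, $X_{ij}=S^+_iS^-_j$, $K(r)=|r|^{-\alpha}$ for $r\neq0$, and $\Lambda_r=\sum_{s=1}^rK(s)$.
We write $H=D+V$, where $V$ is the tunneling term and $\|V\|\le N/2$.
On a configuration $\sigma\in\{\pm1\}^N$ the diagonal part is
\[
D(\sigma)=-\tfrac14Q(\sigma)+\tfrac12\sum_ih_i\sigma_i,
\]
with $Q(\sigma)=\sum_{i\ne j}K(i-j)\sigma_i\sigma_j$.
The energy cost of exchanging two spins follows from $[D,X_{ij}]=X_{ij}\Phi_{ij}$, where
\begin{gather}
\Phi_{ij}=h_i-h_j+\sum_{k\ne i,j}[K(j-k)-K(i-k)]Z_k,\nonumber\\
\|\Phi_{ij}\|\le 2W+4\Lambda_{|i-j|}.\label{eq:Phi}
\end{gather}
Indeed, the sums over $k$ on either side of the pair telescope to at most $\Lambda_{|i-j|}$ each, and the sites in between contribute at most $2\Lambda_{|i-j|}$.
In particular, one hop changes $D$ by at most $g=2W+4$, although $K$ is not summable.

Let $M=\sum_{i\le N/2}Z_i$ be the magnetization of the left half, and define
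\[
\sigma^{(1)}=\uparrow^{N/2}\downarrow^{N/2},\qquad
\sigma^{(2)}=\uparrow^{N/4}\downarrow^{N/2}\uparrow^{N/4}.
\]
The following is proved in Appendix~\ref{app:landscape}.

\begin{lemma}\label{lem:Q}
In the sector $S^z_{tot}=0$, one has $-2N\le Q\le Q(\sigma^{(1)})$, and $Q\le Q(\sigma^{(2)})$ when $M=0$.
For $\alpha=1$, $Q(\sigma^{(1)})=2N\ln N+O(N)$.
For $\alpha<1$, up to $O(N)$,
\begin{align*}
Q(\sigma^{(1)})&=a\,(2^\alpha-1)\,N^{2-\alpha},\\
Q(\sigma^{(2)})&=a\left[1+2^\alpha+4^{\alpha-1}-4(3/4)^{2-\alpha}\right]N^{2-\alpha},
\end{align*}
where $a=2/[(1-\alpha)(2-\alpha)]$.
\end{lemma}

The mean of $D$ over the sector is nonnegative, so $0\le E_{max}\le CN$.
For large $N$ the bandwidth is therefore
\begin{equation}\label{eq:band}
\Omega=E_{max}-E_{min}=\tfrac14Q(\sigma^{(1)})+O(N)\ge cN\Lambda_N .
\end{equation}
As in Ref.~\cite{YB}, energies are rescaled as $\varepsilon=(E-E_{min})/\Omega$.
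Since the mean energy is within $O(N)$ of $E_{max}$, the density of states concentrates at $\varepsilon=1$ rather than at $1/2$.
\\

To select eigenstates near $E=E_{min}+\varepsilon\Omega$, we fix an arbitrarily small resolution $\eta>0$ and use the smooth microcanonical ensemble
\begin{equation}\label{eq:rho}
\rho_\varepsilon\propto\frac{1}{\cosh[\beta(H-E)]},\qquad \beta=\frac{N}{\eta\,\Omega}\le\frac{C}{\Lambda_N}.
\end{equation}
This ensemble has the stated resolution.
Hops connect all configurations, so the values of $D$ have no gap larger than $g$.
By Weyl's inequality some eigenvalue lies within $N+g$ of $E$, and its unnormalized weight is $e^{-o(N)}$.
The eigenstates with $|\varepsilon_n-\varepsilon|>\eta$ have total unnormalized weight at most $2^{N+1}e^{-N}$, so their probability is exponentially small.

The symbol $\mathbb P$ refers to drawing the fields, then an eigenstate $\psi$ from $\rho_\varepsilon$, and then a snapshot $\sigma$ with probability $|\psi(\sigma)|^2$.
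Because $\|(D-E_n)\psi\|\le N/2=o(\Omega)$, a typical snapshot is a product state whose rescaled energy is within $\eta+o(1)$ of $\varepsilon$.

\section{Quantities}

Our quantities are averages over long windows.
Given $0<\kappa<1/2$, let $L$ be the largest integer with $\Lambda_L\le\kappa\Lambda_N$.
Then
\begin{equation}\label{eq:L}
L\simeq\kappa^{\frac1{1-\alpha}}N\ \ (\alpha<1),\qquad L=N^{\kappa+o(1)}\ \ (\alpha=1),
\end{equation}
and $L\le\kappa N$ because $\Lambda_r/r$ decreases.
A window $B$ is any interval of $L$ sites, and $m_B=L^{-1}\sum_{i\in B}Z_i$ is its magnetization.

We call a family of Hermitian operators $O_i$ \emph{quasi-local} if it has two properties.
First, $\|O_i\|\le1$ and $O_i$ commutes with $S^z_{tot}$.
Second, whenever $[i-R,i+R]$ lies in the chain, $\|O_i-O_i^R\|\le e(R)$, with $e(R)\to0$ independently of $N$ and of the fields.
Here $O^R_i$ is the translate of one fixed Hermitian operator of norm at most one, which commutes with $S^z_{tot}$ and involves only the spins and fields in that interval.

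Let $\varrho_m$ be the infinite-temperature product state in which each spin has the density matrix $(1+mZ)/2$.
We set
\[
O_B=\frac1L\sum_{i\in B}O_i,\qquad f_O(m)=\lim_{R\to\infty}\mathbb E\Tr(\varrho_mO^R_0),
\]
where $\mathbb E$ is the disorder average.
The limit is uniform in $m$, so $f_O$ is continuous.
It does not involve $\varepsilon$.
Time-evolved observables are quasi-local by the next lemma, proved in Appendix~\ref{app:LR}.

\begin{lemma}\label{lem:LR}
Let $A_i$ be the translates of a local Hermitian operator commuting with $S^z_{tot}$.
Let $A_i^R(t)$ be its evolution under the Hamiltonian of the sites in $[i-R,i+R]$ alone.
Then
\[
\|A_i(t)-A^R_i(t)\|\le C_A\,e^{C|t|}R^{-\alpha}.
\]
\end{lemma}

The first quantity is the memory of a product state, of the kind measured in energy-resolved quench experiments~\cite{Guo}.
Let $A$ be local, diagonal in the $Z$ basis and traceless, with $\|A\|\le1$, and let $\bar A_i=T^{-1}\int_0^TA_i(t)\,dt$.
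Translates that do not fit in the chain are set to zero.
The memory of window $B$ is
\begin{equation}\label{eq:I}
I_B(\sigma)=\frac1L\sum_{i\in B}A_i(\sigma)\,\langle\sigma|\bar A_i|\sigma\rangle .
\end{equation}
The main example is the local imbalance $A=(Z_0-Z_1)/2$, whose mean vanishes in every $\varrho_m$.

The second quantity is its counterpart in the infinite chain at infinite temperature.
By Lemma~\ref{lem:LR}, the function $G_A(t)=\lim_R\mathbb E\Tr[\varrho_0A_0A^R_0(t)]$ exists and is continuous and positive definite.
By Bochner's theorem it is the Fourier transform of a positive measure.
The mass of that measure at zero is
\begin{align}
q_A(W)&=\lim_{T\to\infty}\frac1T\int_0^TG_A(t)\,dt\nonumber\\
&=\lim_{T\to\infty}\frac1{T^2}\int_0^T\!\!\int_0^TG_A(t-s)\,dt\,ds .\label{eq:q}
\end{align}
We say that the chain is ergodic at infinite temperature if $q_A=0$ for all such $A$.
\\

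The remaining quantities concern entanglement.
Let $\lambda_a$ be the largest eigenvalue of the reduced density matrix of sites $1,\dots,a$.
At this cut, the Schmidt gap obeys $\Delta_a\le\lambda_a$, and the entanglement and diagonal entropies obey $S_{DE}\ge S_{EE}\ge-\ln\lambda_a$.
It is known that fluctuations of a conserved charge force entanglement~\cite{Macieszczak}.
We need a local form of this fact.

\begin{lemma}\label{lem:Schmidt}
Let $\psi$ have definite $S^z_{tot}$ and let $J$ be an interval of $w$ sites.
Let $\delta_J$ be the total variation distance between the distribution of the spins $Z_i$, $i\in J$, and the uniform one.
Then
\[
\Big(\frac1w\sum_{a\in J}\lambda_a\Big)^2\le\frac4{\sqrt w}+\delta_J .
\]
\end{lemma}

\begin{proof}
The reduced density matrix at cut $a$ is block diagonal in $\sum_{i\le a}Z_i$.
Hence some value of this sum defines an event $F_a$ of probability at least $\lambda_a$.
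For $a<b$ in $J$, the event $F_a\cap F_b$ fixes the sum of $b-a$ spins in $J$, so its probability is at most $(b-a)^{-1/2}+\delta_J$.
The variable $w^{-1}\sum_a\mathbf 1_{F_a}$ thus has second moment at most
\[
\frac1w+\frac2{w^2}\sum_{r=1}^{w-1}\frac{w-r}{\sqrt r}+\delta_J\le\frac1w+\frac8{3\sqrt w}+\delta_J .
\]
This bounds the square of its mean.
\end{proof}

\section{Local equilibrium}

A mean-field description by magnetization profiles is familiar from the thermodynamics of nonadditive systems~\cite{Mori}.
We need a stronger statement, which holds for individual eigenstates, for dynamical observables, and in all windows at once.

\begin{theorem}\label{th:local}
Let $O$ be quasi-local and $\delta>0$.
For every sufficiently small $\kappa$ there is $c>0$ such that, for large $N$ and all $\varepsilon\in[0,1]$, with probability at least $1-e^{-cL}$ every window satisfies
\begin{equation}\label{eq:local}
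\big\|\,[O_B-f_O(m_B)]\,\psi\,\big\|\le\delta .
\end{equation}
If $O$ is diagonal, the same holds for $|O_B(\sigma)-f_O(m_B(\sigma))|$.
\end{theorem}

The idea is that rearranging the spins of a window costs an energy of order $\Lambda_L$ per spin.
The ensemble only resolves energies of order $1/\beta\gtrsim\Lambda_N$, so it hardly distinguishes these arrangements.

\begin{proof}
\emph{Step 1: rearranging a window.}
Put $\gamma=2W+4\Lambda_L+8$.
By Eq.~(\ref{eq:rho}), $10\gamma\beta\le C_0\kappa$ for large $N$, with $C_0$ depending only on $\alpha$, $W$ and $\eta$.
In Appendix~\ref{app:imag} we show that, if $u$ is a swap of two sites of $B$ or a single $Z_k$, then
\begin{equation}\label{eq:imag}
\|e^{zH}ue^{-zH}\|\le e^{5\gamma|z|}\quad\text{for real }|z|\le1/(4\gamma).
\end{equation}
Any element $U$ of the group generated by the swaps and the $Z_k$ in $B$ is a product of at most $2L$ generators.
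For small $\kappa$ we may take $z=\pm\beta/2$, which gives
\[
U^\dagger e^{\pm\beta H}U\le e^{C_0\kappa L}e^{\pm\beta H}.
\]
The same inequality then holds for $\cosh[\beta(H-E)]$.
Inversion reverses the order of positive operators, so
\[
\rho_\varepsilon\le e^{C_0\kappa L}\,U^\dagger\rho_\varepsilon U .
\]
Let $\Pi_m$ be the projector of the window onto $m_B=m$.
Averaging over the group maps an operator $Y$ on $B$ to $\sum_m\Pi_m\Tr(\Pi_mY)/\Tr\Pi_m$.
Moreover $\Pi_m/\Tr\Pi_m\le(L+1)\varrho_m$, since $m$ is the most likely of the $L+1$ values of $m_B$ in $\varrho_m$.
For every $Y\ge0$ on $B$ and every realization of the fields we obtain
\begin{equation}\label{eq:dom}
\Tr(\rho_\varepsilon Y)\le(L+1)\,e^{C_0\kappa L}\sum_m\Tr(\varrho_m\Pi_mY).
\end{equation}

\emph{Step 2: concentration.}
Choose $R$ with $e(R)\le\delta/8$.
Put $\ell=2R+1$ and $f_R(m)=\mathbb E\Tr(\varrho_mO^R_0)$, so that $|f_R-f_O|\le\delta/8$.
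Split the sites $i$ with $[i-R,i+R]\subset B$ into residue classes modulo $\ell$.
For large $N$ each class has at least $L/(2\ell)$ sites.
Let $Y_r$ be the average of $O^R_i$ over class $r$.
Then $O_B$ is within $\delta/8+4R/L$ of a convex combination of the $Y_r$.

Each $Y_r$ commutes with $m_B$, so we can define the projector $P_r$ onto $|Y_r-f_R(m_B)|>\delta/4$.
The terms of $Y_r$ involve disjoint spins and disjoint fields.
In the disorder-averaged state $\varrho_m$, their measured values are independent, lie in $[-1,1]$ and have mean $f_R(m)$.
Hoeffding's inequality and Eq.~(\ref{eq:dom}) give
\[
\mathbb E\Tr(\rho_\varepsilon P_r)\le2(L+1)^2\exp\!\Big[C_0\kappa L-\frac{\delta^2L}{64\,\ell}\Big].
\]
Take $\kappa\le\delta^2/(128\,\ell\,C_0)$.
There are at most $N\ell$ choices of window and class, and $L$ grows at least as a power of $N$.
By Markov's inequality, with probability at least $1-e^{-cL}$ we have $\|P_r\psi\|\le\delta/8$ for all of them.
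Then $\|[Y_r-f_R(m_B)]\psi\|\le\delta/2$, and Eq.~(\ref{eq:local}) follows for large $N$.

If $O$ is diagonal, replace $O^R$ by its diagonal part.
The probability that the snapshot lies in the range of $P_r$ is then $\mathbb E\Tr(\rho_\varepsilon P_r)$, and the same union bound applies.
\end{proof}

\section{Phase diagram}

Theorem~\ref{th:local} shows that energy affects a window only through its magnetization.
At zero total magnetization, some window is always nearly unpolarized.
To see this, take any numbers $z_i\in[-1,1]$ with zero sum, and $\lfloor N/L\rfloor$ disjoint windows.
Their sums add up to at most $L$ in absolute value.
Thus one of them has average at most $2\kappa$ and one has average at least $-2\kappa$.
Sliding a window by one site changes its average by at most $2/L$.
For large $N$ there is therefore a window with
\begin{equation}\label{eq:neutral}
\Big|\frac1L\sum_{i\in B}z_i\Big|\le3\kappa .
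\end{equation}
Let $B_*$ be the leftmost window that minimizes $|m_B(\sigma)|$.

\begin{theorem}\label{th:noedge}
Let $0<\alpha\le1$, $W>0$ and $\delta>0$.

(a) For every $A$ as in Eq.~(\ref{eq:I}),
\[
\lim_{T\to\infty}\limsup_{\kappa\to0}\limsup_{N\to\infty}\,\sup_{\varepsilon}\,
\mathbb P\big(|I_{B_*}-q_A(W)|>\delta\big)=0 .
\]

(b) Suppose that the chain is ergodic at infinite temperature.
There is $v>0$ such that the following holds for all small $\kappa$, with probability tending to one uniformly in $\varepsilon$.
The eigenstate $\psi$ has a window $B$ in which either
\[
\operatorname{Var}_\psi(m_B)>v\qquad\text{or}\qquad\frac1L\sum_{a\in B}\lambda_a\le2\delta .
\]
\end{theorem}

\begin{proof}
(a) Let $O_i$ be the diagonal part of $A_i\bar A_i$.
It is quasi-local by Lemma~\ref{lem:LR}.
It satisfies $O_B(\sigma)=I_B(\sigma)$ and $f_O(0)=T^{-1}\int_0^TG_A$.
Equation~(\ref{eq:neutral}) with $z_i=\sigma_i$ gives $|m_{B_*}|\le3\kappa$.
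The claim follows from Theorem~\ref{th:local}, the continuity of $f_O$, and Eq.~(\ref{eq:q}).

(b) Fix $w$ with $4/\sqrt w\le\delta^2/2$ and put $\zeta=4^{-w-1}\delta^4$.
For each pattern $s$ of $w$ consecutive spins, let $A^s$ be the projector onto $s$ minus $2^{-w}$.
The operator $O_i=2^{-w}\sum_s(\bar A^s_i)^2$ is quasi-local.
By Eq.~(\ref{eq:q}) and the hypothesis, we can fix $T$ with $f_O(0)\le\zeta$.
By continuity there is $m_0>0$ such that $f_O(m)\le2\zeta+m^2/m_0^2$ for all $m$.
Put $v=\zeta m_0^2/2$ and take $9\kappa^2\le v$.

Choose $B$ by Eq.~(\ref{eq:neutral}) with $z_i=\langle Z_i\rangle_\psi$.
If $\operatorname{Var}_\psi(m_B)\le v$, then $\langle m_B^2\rangle\le2v$ and $\langle f_O(m_B)\rangle\le3\zeta$.
Theorem~\ref{th:local} with accuracy $\zeta$ gives $\langle O_B\rangle\le4\zeta$.
In an eigenstate $\langle A^s_i\rangle=\langle\bar A^s_i\rangle$.
Thus, for $J=[i,i+w-1]$, the Cauchy--Schwarz inequality yields
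\[
\delta_J=\tfrac12\sum_s|\langle A^s_i\rangle|\le2^{w-1}\langle O_i\rangle^{1/2}.
\]
The average of the right side over $i\in B$ is at most $\delta^2/2$.
Lemma~\ref{lem:Schmidt} and Jensen's inequality then bound the average of $\lambda_a$ over $B$ by $\delta+O(w/L)$.
\end{proof}

Three consequences follow.
First, a phase boundary read off from the memory of $B_*$ is a line of constant $W$ in the $(W,\varepsilon)$ plane.

Second, there is no mobility edge.
Take $A$ to be the local imbalance and use the limits of part (a).
Call an energy \emph{thermal} if the memory vanishes in all windows, and \emph{localized} if it stays above a positive constant in all windows.
For spatially homogeneous states these are the usual dynamical definitions.
A thermal energy forces $q_A(W)=0$ and a localized one forces $q_A(W)>0$.
Hence the two cannot occur at the same $W$.

Third, the same conclusion holds for eigenstates, in the direction relevant to the D shape.
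Localized eigenstates have decaying connected correlations, so that $\operatorname{Var}(m_B)\to0$, and their entanglement is bounded on average along the chain.
Part (b) says that ergodicity at infinite temperature excludes this at \emph{every} energy.
Either correlations extend across a whole window, or a window has mean Schmidt gap at most $2\delta$ and mean entanglement entropy at least $\ln(1/2\delta)$, for arbitrarily small $\delta$.

The window $B_*$ plays the role of the hot bubble of Ref.~\cite{Bubbles}.
In a short-range chain such bubbles are rare fluctuations of length $O(\ln N)$.
Here the bubble is typical and has the length given in Eq.~(\ref{eq:L}), so no claim about its motion is needed.

The chains of Ref.~\cite{YB} are too short to show this regime.
At $\alpha=1/2$, the leading interaction term of the bandwidth is $0.28N^{3/2}$, while the fields contribute about $WN/2$.
For $W=3$ these become equal only at $N\approx30$.

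\section{Confinement edge}

For $\alpha<1$ the spectrum does contain a sharp edge, which separates energies rather than disorder strengths.
By Lemma~\ref{lem:Q}, the lowest value of $D$ on the surface $M=0$ is $E_b=-Q(\sigma^{(2)})/4+O(N)$.
Its rescaled value tends to $1-\lim Q(\sigma^{(2)})/Q(\sigma^{(1)})$, which is Eq.~(\ref{eq:ec}).
The numerator of Eq.~(\ref{eq:ec}) is a sum of three exponentials in $\alpha$, so it has at most two zeros.
They are $\alpha=0$ and $\alpha=1$, and the slope at $\alpha=0$ is positive.
Hence $\varepsilon_c>0$ in between.
One finds $\varepsilon_c(0^+)\simeq0.434$ and $\varepsilon_c(1/2)\simeq0.237$.
The latter lies inside the energy range scanned in Ref.~\cite{YB}.

\begin{theorem}\label{th:wells}
Let $0<\alpha<1$, $W>0$ and $0<\varepsilon<\varepsilon_c$.
There are $\mu,c>0$ with the following property.
Let $P_\pm$ project onto the wells $\pm M\ge\mu N$, and put $\chi_N=\exp(-cN^{2-\alpha}\ln N)$.
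For large $N$, with probability at least $1-\chi_N$ over the fields:

(a) Every eigenstate with $\varepsilon_n\le\varepsilon$ satisfies $\|(1-P_s)\psi_n\|\le\chi_N$ for one sign $s$.

(b) Both signs occur within $2\sqrt N$ of the energy $E_{min}+\varepsilon\Omega$.

(c) Every configuration $\sigma$ of rescaled energy at most $\varepsilon$ lies in a well $s$, and $\|(1-P_s)e^{-iHt}|\sigma\rangle\|\le\chi_N$ for all $t$.

Conversely, let $\varepsilon_c<\varepsilon<1$.
For large $N$ and every realization of the fields, some eigenstate within $2\sqrt N$ of $E_{min}+\varepsilon\Omega$ has weight at least $2^{-N-1}$ on $M=0$.
\end{theorem}

The proof follows the strategy of Ref.~\cite{YNL}: suppress tunneling below the level spacing, and let the disorder detune the wells.
What is new is that the suppression is superexponential, so the strategy works up to the exact top of the barrier.

\begin{proof}
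\emph{Tunneling.}
Let $\Theta_y$ project onto $|D-E_n|\ge y$.
Since $(D-E_n)\psi_n=-V\psi_n$ and a hop changes $D$ by at most $g$,
\[
y\,\|\Theta_y\psi_n\|\le\tfrac N2\|\Theta_{y-g}\psi_n\|\qquad(y>0).
\]
Iterating gives
\begin{equation}\label{eq:tail}
\|\Theta_{kg}\psi_n\|\le\frac{(N/2g)^k}{k!}\le\Big(\frac{eN}{2gk}\Big)^k .
\end{equation}
Fix $\varepsilon<\varepsilon'<\varepsilon_c$.
Any configuration reaches $M=0$ by $|M|/2$ exchanges between the halves.
Equation~(\ref{eq:Phi}) thus gives $D\ge E_b-|M|(W+2\Lambda_N)$.
For small $\mu$, all configurations in the barrier $|M|<\mu N$ lie at least $cN^{2-\alpha}$ above the energy $E_{min}+\varepsilon'\Omega$.
Apply Eq.~(\ref{eq:tail}) with $k$ of order $N^{2-\alpha}$.
Every eigenstate with $\varepsilon_n\le\varepsilon'$ then has norm at most $\tau=\exp(-c'N^{2-\alpha}\ln N)$ in the barrier, for some $c'>0$.

\emph{Detuning.}
Let $H_\pm$ be the restrictions of $H$ to $\pm M>0$, and $\psi^\pm$ the corresponding parts of such an eigenstate.
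The variable $M$ is even, and only the central bond changes it, by $\pm2$.
Therefore $\|(H_\pm-E_n)\psi^\pm\|\le\tau/2$.
If both $\|\psi^\pm\|\ge\sqrt\tau$, the spectra of $H_+$ and $H_-$ come within $\sqrt\tau$ of each other.

Now add $x$ to all $n=N/2$ fields of the left half.
This adds $xM/2$ to $H$.
The ordered eigenvalues of $H_+$ rise, and those of $H_-$ fall, at rate at least one.
Each of the at most $4^N$ pairs is within $\sqrt\tau$ on a set of $x$ of length at most $\sqrt\tau$.
The shift has Euclidean length $\sqrt n\,|x|$, and the projection of the cube $[-W,W]^n$ along it has volume $\sqrt n\,(2W)^{n-1}$.
The probability of a resonance is thus at most $n4^N\sqrt\tau/(2W)$.
Outside this event, each eigenstate with $\varepsilon_n\le\varepsilon'$ has norm at most $2\sqrt\tau$ outside one well.
Since $N^{2-\alpha}\ln N\gg N$, this proves (a).

\emph{Dynamics.}
A configuration as in (c) is not in the barrier.
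Suppose that it lies in the well $+$.
Eigenstates with $\varepsilon_n>\varepsilon'$ have superexponentially small amplitude on $\sigma$ by Eq.~(\ref{eq:tail}), and so do the lower eigenstates of the well $-$.
The remaining ones have superexponentially small norm outside the well $+$.
Summing the at most $2^N$ terms of the eigenstate expansion proves (c), after decreasing $c$.

\emph{Existence.}
For any configuration,
\[
\sum_n|\psi_n(\sigma)|^2[E_n-D(\sigma)]^2=\|V|\sigma\rangle\|^2\le N/4 .
\]
By Chebyshev's inequality, some eigenstate within $\sqrt N$ of $D(\sigma)$ has $|\psi_n(\sigma)|^2\ge2^{-N-1}$.
For (b), follow hops from $\pm\sigma^{(1)}$ towards $M=0$, and stop when $D$ first reaches the target energy.
The path has not entered the barrier, so it ends in the well where it began.
The resulting eigenstate belongs to that well, because $2^{-N-1}\gg\tau$.

For the converse, note that hops inside the halves connect all configurations with $M=0$.
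On this set $D$ has minimum $E_b$ and nonnegative mean.
It therefore comes within $g$ of the target energy.
\end{proof}

Parts (a) and (b) show that eigenstate thermalization fails below $\varepsilon_c$ however weak the disorder is.
This is a quantum, disordered counterpart of the classical nonconnectivity threshold~\cite{TNT}.
It involves two wells and does not imply local integrals of motion, so it is consistent with Theorem~\ref{th:noedge}.
The converse shows that $\varepsilon_c$ is the exact energy at which the barrier ceases to be forbidden.
It does not assert that the eigenstates above $\varepsilon_c$ are ergodic.

\section{Hierarchy among the quantities}\label{sec:hier}

Reference~\cite{YB} found that the fitted transition points obey $\omega^{SG}\ge\omega^{DE}\ge\omega^{EE}$ and attributed the differences to finite size.
The ordering itself follows from an inequality that holds for every $\alpha$, $W$ and $N$.
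Let $d=1-2S_{DE}/(N\ln2)$ be the deficit of the half-chain diagonal entropy.
Let $\bar\Delta$ be the Schmidt gap averaged over the cuts $a=1,\dots,N/2$.

\begin{theorem}\label{th:hier}
For every state of definite $S^z_{tot}$ and every integer $1\le w\le N/2$,
\[
\bar\Delta\le\Big(\frac4{\sqrt w}+\sqrt{wd}\Big)^{1/2}+\frac{2w}N,\qquad d\le1-\frac{2S_{EE}}{N\ln2}.
\]
\end{theorem}

\begin{proof}
The second bound is $S_{DE}\ge S_{EE}$.
For the first, place $\lfloor N/2w\rfloor\ge N/4w$ disjoint intervals of length $w$ in the left half.
By subadditivity, their relative entropies with respect to the uniform distribution sum to at most $\frac12Nd\ln2$.
Pinsker's inequality then bounds the average of $\delta_J$ by $\sqrt{wd}$.
Apply Lemma~\ref{lem:Schmidt} and Jensen's inequality.
The cuts left over contribute at most $2w/N$.
\end{proof}

By concavity the bounds also hold for averages over eigenstates and disorder.
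The Page values of both entropies are $\frac N2\ln2+O(1)$.
Therefore, as $N\to\infty$, a normalized entanglement entropy of one forces a normalized diagonal entropy of one, which in turn forces $\bar\Delta\to0$.
Define each $\omega$ as the supremum of the $W$ for which the quantity takes its ergodic value.
Then
\[
\omega^{SG}\ge\omega^{DE}\ge\omega^{EE}
\]
in the thermodynamic limit.
This is informative at the peak of the density of states, where the Page value is the appropriate benchmark.

\section{Conclusion}

We have analyzed the chain of Eq.~(\ref{eq:H}) in the thermodynamic limit for non-summable interactions.
Changing the energy changes only the magnetization profile of typical eigenstates, which stay locally at infinite temperature.
As a result, the D-shaped edge seen for $\alpha\le1$ cannot persist as a boundary between a thermal and a localized phase.
For $\alpha<1$ there is instead the disorder-independent confinement edge of Eq.~(\ref{eq:ec}).
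We have also shown that the ordering of three entanglement diagnostics is imposed by conservation of magnetization.

Several questions remain open.
We have not determined for which $W$, if any, $q_A(W)>0$.
Theorem~\ref{th:noedge} allows inhomogeneous states in which a large thermal region coexists with polarized regions that keep their memory.
Theorems~\ref{th:local} and~\ref{th:noedge} concern the ensemble of Eq.~(\ref{eq:rho}), rather than a fixed number of consecutive levels, and we make no claim about the gap ratio or critical exponents.
Finally, for $\alpha>1$ or with Kac normalization the local temperature is finite, and our argument does not decide whether a mobility edge exists.

\appendix

\section{Energy landscape}\label{app:landscape}

Here we prove Lemma~\ref{lem:Q}.
Set $K(0)=2$, so that $Q+2N=\sum_{i,j}K(i-j)\sigma_i\sigma_j$.
The second difference $K''(r)=K(r+1)-2K(r)+K(r-1)$ is nonnegative for $r\ne0$ and sums to zero over $\mathbb Z$.
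Since $K(r)=\sum_{s\ge1}K''(s)(s-|r|)_+$ is a positive combination of positive definite kernels, $Q\ge-2N$.

Next, fix an interval $I$, the magnetization in $I$, and the spins outside $I$.
We claim that $Q$ has a maximizer with at most one domain wall inside $I$.
Take a maximizer with the fewest walls and suppose that it has at least two.
Then some domain $J$, say of up spins, has down spins of $I$ on both sides.
Let $s$ be the configuration with $J$ flipped, extended by zero outside the chain.
Let $J'\subset I$ be the maximal interval of down spins of $s$ that contains $J$.

Placing the up block at $J+t\subset J'$ gives $Q=\text{const}+4\sum_{i\in J+t}u_i$, where $u_i=\sum_jK(i-j)s_j$.
For $i\in J'$,
\[
u_{i+1}-2u_i+u_{i-1}=\sum_{j\in\mathbb Z}K''(i-j)(s_j+1)\ge0,
\]
because the term $j=i$ vanishes.
Thus $Q$ is convex in $t$, and an extreme position of the block is also a maximizer.
That configuration has fewer walls in $I$, which is a contradiction.

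Taking $I$ to be the whole chain shows that $\sigma^{(1)}$ maximizes $Q$.
For $M=0$, apply the claim to each half in turn.
Each half then has one wall at its midpoint, and only the relative orientation is left to choose.
The two choices give the cross terms $\pm2\sum_{i,j\ge1}K(i+j-1)\phi_i\phi_j$, where $\phi$ lists the spins of the right half starting from the center.
This sum is nonnegative, because $K(r)$ is a positive mixture of the exponentials $e^{-pr}$, $p>0$.
So the mirror-symmetric configuration $\sigma^{(2)}$ is optimal.

For $\alpha<1$, replacing the sum by an integral costs $O(N)$, since a pair at distance $r$ contributes an error $O(r^{-2-\alpha})$.
Consider a step function $m(x)$ on $[0,1]$, extended by zero, with jumps $q_k$ at the points $x_k$.
Two integrations by parts give
\[
\iint\frac{m(x)m(y)}{|x-y|^\alpha}\,dx\,dy=-a\sum_{k<l}q_kq_l|x_k-x_l|^{2-\alpha}.
\]
For $\sigma^{(1)}$ the jumps are $(1,-2,1)$ at $(0,\frac12,1)$.
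For $\sigma^{(2)}$ they are $(1,-2,2,-1)$ at $(0,\frac14,\frac34,1)$.
This yields the stated values.
For $\alpha=1$, one has $\sum_{i\ne j}K(i-j)=2N\ln N+O(N)$, and the pairs across the wall contribute only $O(N)$.

\section{Locality of the dynamics}\label{app:LR}

Here we prove Lemma~\ref{lem:LR}.
We use the commutator method of Lieb and Robinson~\cite{LR}, together with the observation that hops interact as dipoles, with exponent $\alpha+2$~\cite{Yao}.
Place the origin at $i$ and take $t\ge0$.
For the bond $(b,b+1)$, let $X_b=X_{b,b+1}$ and $N_b=\frac12\sum_{k>b}Z_k$, and define
\[
c_b(t)=\|[N_b,A(t)]\|,\qquad d_b(t)=\|[X_b,A(t)]\| .
\]
The operator $X_b^\dagger$ gives the same $d_b$, because $A$ is Hermitian.
Since $A(t)$ commutes with $S^z_{tot}$, summation by parts yields
\begin{equation}\label{eq:parts}
\Big\|\Big[\sum_kv_kZ_k,A(t)\Big]\Big\|\le2\sum_b|v_{b+1}-v_b|\,c_b(t).
\end{equation}
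For any operator $Y$, differentiating $[Y(-t),A]$ gives
\[
\|[Y,A(t)]\|\le\|[Y,A]\|+\int_0^t\|[[H,Y],A(s)]\|\,ds .
\]
For $Y=N_b$ we have $[H,N_b]=\frac12(X_b^\dagger-X_b)$, so the integrand is at most $d_b$.
For $Y=X_b$ we have $[H,X_b]=X_b\Phi_{b,b+1}+[V,X_b]$.
The coefficients of $\Phi_{b,b+1}$ are first differences of $K$, so Eq.~(\ref{eq:parts}) produces second differences.
The integrand is then at most
\[
(g+3)d_b+2\!\sum_{|b'-b|\le1}\!d_{b'}+C\sum_{b'}\frac{c_{b'}}{(1+|b-b'|)^{2+\alpha}} .
\]
The last kernel has a finite first moment.
Thus $F(t)=\sum_b(1+|b|)(c_b+d_b)$ obeys $F(t)\le F(0)+C\int_0^tF$.
Only bonds touching the support of $A$ contribute to $F(0)$.
By Gr\"onwall's inequality $F(t)\le C_Ae^{Ct}$, for the Hamiltonian of any interval containing that support.

We now truncate in two steps, using Duhamel's formula.
First, remove the tunneling on all bonds not contained in $[-R,R]$.
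The error is at most $\int_0^t\sum d_b\,ds\le C_Ae^{Ct}/R$, where the sum runs over the removed bonds.

The outside spins are now conserved and act on the inside through the fields $v_k=-\frac12\sum_{|j|>R}K(k-j)\sigma_j$.
By telescoping,
\[
2|v_{b+1}-v_b|\le K(R-b)+K(R+b+1).
\]
This is at most $CR^{-\alpha}$ for $|b|\le R/2$, and at most $2$ on every inside bond.
By Eq.~(\ref{eq:parts}) and the bound on $F$ for the interval $[-R,R]$, removing these fields costs at most $C_Ae^{Ct}(R^{-\alpha}+R^{-1})$.
This proves the lemma.

\section{Imaginary-time bound}\label{app:imag}

Here we prove Eq.~(\ref{eq:imag}) by counting nested commutators, as is done for short-range systems~\cite{ADH}.
Put $g_L=2W+4\Lambda_L$.
Call \emph{letters} the operators $Z_k$, $X_{ij}$ and $\Phi_{ij}/g_L$ with $0<|i-j|\le L$.
Each has norm at most one.
We claim that the commutator of $H$ with a letter is a combination of products of at most two letters, with coefficients whose absolute values sum to at most $\gamma=g_L+8$.

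For $X_{ij}$, the diagonal part gives $X_{ij}\Phi_{ij}$, with coefficient $g_L$.
At most four bonds of $V$ touch $i$ or $j$, and each contributes a total coefficient $2$.

For a diagonal letter $\text{const}+\sum_kv_kZ_k$ only $V$ contributes, with total coefficient $2\sum_b|v_{b+1}-v_b|$.
This is at most $4$ for $Z_k$.
For $\Phi_{ij}$, note that the sequence $K$, with the value $1$ at the origin, has total variation $2$.
A difference of two translates has variation at most $4$, and setting the entries at $i$ and $j$ to zero adds at most $4$.
The total coefficient is thus at most $16/g_L\le4$, which proves the claim.

By the Leibniz rule, the $k$-fold commutator of $H$ with a product $Y$ of $n$ letters has norm at most $\gamma^kn(n+1)\cdots(n+k-1)$.
With $x=\gamma|z|<1$, summing the series gives
\[
\|e^{zH}Ye^{-zH}-Y\|\le(1-x)^{-n}-1 .
\]
The swap is $u=X_{ij}+X_{ji}+\frac12(1+Z_iZ_j)$ and is unitary.
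For $x\le1/4$ we obtain
\[
\|e^{zH}ue^{-zH}\|\le1+\frac{2x}{1-x}+\frac{(1-x)^{-2}-1}2\le1+5x .
\]
For $u=Z_k$ the bound is $(1-x)^{-1}\le1+5x$.
This proves Eq.~(\ref{eq:imag}).

\end{document}
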